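\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[top=3cm,bottom=3cm,left=2.5cm,right=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\qvar}{{q\text{-}\mathrm{var}}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}\par\nopagebreak\noindent}

\begin{document}

\title[Sharp conditions for BSDEs with Young drift]{Sharp conditions for backward stochastic differential equations with Young drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that systems of backward stochastic differential equations with a drift driven by a path of finite $q$-variation, $q\in(1,2)$, are solvable for every terminal value $\xi\in L^m$, $m>1$, when the vector fields have regularity $\gamma>3-2/q$. The solution is unique if $\sum_m\|\xi\|_{L^m}^{-2(q-1)}=\infty$. For uniqueness this moment condition is optimal, and the exponent $3-2/q$ cannot be lowered. For $q>2$ a system with smooth bounded coefficients and bounded terminal value can blow up.
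\end{abstract}

\maketitle

\section{Introduction}

Forward equations driven by a Brownian motion $W$ together with an irregular path $\eta$ are by now well understood, see \cite{GN} for the Young case and \cite{FHL} for rough paths. Their solvability does not depend on the size of the initial value.

For backward stochastic differential equations (BSDEs) without such a path, the basic theorem is due to Pardoux and Peng \cite{PP}: a system with Lipschitz driver has a unique solution for every terminal value in $L^2$. By \cite{BDHPS} one can replace $L^2$ by $L^m$, for any $m>1$. This paper asks how much of that theorem is true for
\begin{align}\label{eq:bsde}
Y_t=\xi+\int_t^Tf(r,Y_r,Z_r)\,dr+\int_t^Tg(Y_r)\,d\eta_r-\int_t^TZ_r\,dW_r,\qquad t\le T,
\end{align}
where $Y$ takes values in $\R^n$ and $\eta$ is a deterministic continuous path of finite $q$-variation.

Equation \eqref{eq:bsde} was introduced by Diehl and Friz \cite{DF}, who define solutions as limits along smooth approximations of a rough path. For $q<2$, Diehl and Zhang \cite{DZ} solve it as an integral equation, assuming $n=1$, $g\in C^2_b$, and $\xi$ and $f(\cdot,0,0)$ bounded. Systems with $q<2$ and bounded $\xi$ are treated by Song, Zhang and Zhang \cite{SZZ1}, whose drivers may depend on a forward diffusion, and by Becherer and Sun \cite{BS}, whose drivers may jump.

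For rough paths, Liang and Tang \cite{LT} solve systems under a smallness condition or with diagonal $g$. They also allow $\xi\in L^2$ when the rough drift is linear. Friz, Song, Zhang and Zhang \cite{FSZZ} give an intrinsic theory of bounded solutions for $q\in(2,3)$ and $g\in C_b^\gamma$, $\gamma>q$. It is global for $n=1$, and for systems it is conditional on an a priori bound for $Y$.

The work closest to ours is \cite{SZZ2}, which takes up the question of unbounded terminal values left open in \cite{DZ}. There $g\in C^2_b$, and $\xi$ is the final value of a process that is dominated by a power of the running maximum of a diffusion with bounded coefficients and satisfies regularity conditions in time.

We prove that for $q<2$ the existence half of the Pardoux--Peng theorem holds for all $m>1$ and in every dimension, with no structural assumption on $\xi$. The uniqueness half is false, even if $n=1$, $f=0$, $g$ is smooth and periodic and $\xi$ has all moments. The exact condition on the moments that guarantees uniqueness is of Carleman type:
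\[
\sum_{m=1}^\infty\|\xi\|_{L^m}^{-2(q-1)}=\infty .
\]
The vector fields may grow linearly and need only have regularity $\gamma>3-2/q$. Below that exponent uniqueness fails even for bounded $\xi$, although for ordinary Young equations $\gamma>q$ is enough \cite{Davie}, and $q<3-2/q$. Finally, for $q>2$ we construct a system in $\R^2$ with bounded terminal value that blows up. So the restrictions on systems in \cite{LT,FSZZ} cannot simply be dropped. We do not settle the borderline cases $\gamma=3-2/q$ and $q=2$.

Section \ref{sec:main} contains the main theorem and its proof, and Section \ref{sec:counter} the counterexamples. Section \ref{sec:pde} gives a Feynman--Kac formula with unbounded terminal condition. Notation for variation norms and some auxiliary facts are collected in Section \ref{sec:app}.

\section{Main result}\label{sec:main}

Let $(\F_t)_{t\le T}$ be the augmented filtration of a $d$-dimensional Brownian motion $W$, and let $\E_\tau:=\E[\,\cdot\,|\F_\tau]$. All stopping times are bounded by $T$. We write $\|X\|_{p;I}$ for the $p$-variation and $\|X\|_{\infty;I}$ for the supremum norm of a path on an interval $I$, and omit $I$ if $I=[0,T]$. The size of the data is measured by
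\[
\Xi:=1+|\xi|+\int_0^T|f(r,0,0)|\,dr .
\]

\begin{definition}
A \emph{solution} of \eqref{eq:bsde} consists of a continuous adapted process $Y$, of finite $p$-variation for all $p>2$, and a progressively measurable $Z$ with $\int_0^T|Z_r|^2dr<\infty$, such that \eqref{eq:bsde} holds almost surely with a pathwise Young integral. It is an \emph{$L^m$-solution} if $\|Y\|_\infty\in L^m$. We put
\[
\|(Y,Z)\|^2:=\E\Big[\|Y\|_\infty^2+\int_0^T|Z_r|^2dr\Big].
\]
\end{definition}

\begin{theorem}\label{thm:main}
Let $q\in(1,2)$, $\eta\in C^{\qvar}([0,T],\R^\ell)$, and let $\xi$ be $\F_T$-measurable with values in $\R^n$. Let $f:\Omega\times[0,T]\times\R^n\times\R^{n\times d}\to\R^n$ be progressively measurable with
\[
|f(t,y,z)-f(t,y',z')|\le C_f(|y-y'|+|z-z'|).
\]
Let $g_1,\dots,g_\ell\in C^1(\R^n,\R^n)$ have bounded and $(\gamma-1)$-H\"older continuous derivatives, where $3-2/q<\gamma\le2$.
\begin{enumerate}[label=(\roman*)]
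\item If $\Xi\in L^m$ for some $m\in(1,\infty)$, then \eqref{eq:bsde} has an $L^m$-solution. For $p>2$ there is a constant $C$ such that every $L^m$-solution satisfies, for all stopping times $\tau$,
\begin{align}\label{eq:apriori}
\E_\tau\Big[\|Y\|^m_{\infty;[\tau,T]}+\|Y\|^m_{p;[\tau,T]}+\Big(\int_\tau^T|Z_r|^2dr\Big)^{m/2}\Big]\le C\,\E_\tau[\Xi^m].
\end{align}

\item If $\Xi$ has all moments and
\begin{align}\label{eq:carleman}
\sum_{m=1}^\infty\|\Xi\|_{L^m}^{-2(q-1)}=\infty,
\end{align}
then for each $m>1$ the $L^m$-solution is unique, and it does not depend on $m$.

\item Fix $f$, $g$, $R>0$ and a nondecreasing sequence $\mu_m\ge1$ with $\sum_m\mu_m^{-2(q-1)}=\infty$. On the set of $(\xi,\eta)$ with $\|\eta\|_q\le R$ and $\|\Xi\|_{L^m}\le\mu_m$ for all $m\in\mathbb N$, the map $(\xi,\eta)\mapsto(Y,Z)$ is uniformly continuous from the norm $\|\xi\|_{L^2}+\|\eta\|_\infty$ to the norm $\|(Y,Z)\|$.

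\item If moreover $\mu_m^{2(q-1)}/m\to0$, then for $1<m<m'$ there is $C$ such that on this set
\[
\big\|\,\|Y-Y'\|_\infty\big\|_{L^m}\le C\big(\|\xi-\xi'\|_{L^{m'}}+\|\eta-\eta'\|_q\big).
\]

\item Let $n=1$. If $(\xi,f)$ and $(\xi',f')$ both satisfy \eqref{eq:carleman}, with $\xi\le\xi'$ and $f\le f'$, then the solutions for the same $g$ and $\eta$ satisfy $Y\le Y'$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:exp}
One has $\E\exp(c\,\Xi^\beta)<\infty$ for some $c>0$ if and only if $\|\Xi\|_{L^m}=O(m^{1/\beta})$. So (ii) and (iii) apply for $\beta=2(q-1)$, and (iv) applies for $\beta>2(q-1)$. In particular Gaussian tails are admissible for every $q<2$. For bounded $\Xi$, estimate \eqref{eq:apriori} puts the solution in the spaces used in \cite{DZ}.
\end{remark}

\begin{remark}
The proof uses no contraction for \eqref{eq:bsde}. We linearize, as \cite{DZ} do for their stability estimate, but separately on each interval of a greedy partition in the sense of Cass, Litterer and Lyons \cite{CLL}. The number of intervals is bounded by Garsia's argument for increasing processes \cite{Garsia}; energy inequalities of this kind also appear in \cite{FSZZ}. A large local stability constant is then offset by a small probability, as in \cite{SZZ2}, and this is iterated in the manner of T\"acklind's uniqueness theorem for the heat equation \cite{Tack}. For existence we localize as in \cite{BH}. The monotonicity used there is not available for systems, and a Mittag-Leffler type selection takes its place.
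\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $q^*:=q/(q-1)$. Since $\gamma-1>2/q^*$, we can fix $p>2$ and $\bar q\in(q,2)$ with
\[
\frac{\gamma-1}{p}+\frac1{\bar q}>1 .
\]
Here $p$ may be taken arbitrarily close to $2$, so it suffices to prove \eqref{eq:apriori} for such $p$. Given a solution we write $Y=Y_0-A+M$, where
\[
A:=\int_0^\cdot f(r,Y_r,Z_r)\,dr+\int_0^\cdot g(Y_r)\,d\eta_r,\qquad M:=\int_0^\cdot Z_r\,dW_r .
\]
Constants $C$ may depend on the dimensions, on $T,q,\bar q,p,\gamma,C_f,g$, and on a bound $R$ for the $q$-variation of the driving paths. Dependence on $m$ is shown by a subscript.

In Steps 1--4 the driving paths enter only through upper bounds for their variation. These steps therefore remain valid if, in the equations, the driving paths are stopped at a stopping time. This will be used in Step 6.

\step{Step 1: A priori estimate}
Let $\Xi\in L^m$ and let $(Y,Z)$ be an $L^m$-solution. For $\eps\in(0,1]$ take a deterministic partition $(t_i)$ of $[0,T]$ with $t_{i+1}-t_i\le\eps^2$ and $\|\eta\|_{q;[t_i,t_{i+1}]}\le\eps$, whose number of points is bounded in terms of $\eps,T,R$. Let $I=[u,v]:=[t_i\vee\tau,t_{i+1}\vee\tau]$ and $Q_I:=(\int_I|Z_r|^2dr)^{1/2}$. By the Young estimate \eqref{eq:young},
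\[
\|A\|_{q;I}\le\Xi+C\eps\big(1+\|Y\|_{\infty;I}+\|Y\|_{p;I}+Q_I\big).
\]
As $\|Y\|_{p;I}\le\|A\|_{q;I}+\|M\|_{p;I}$, for small $\eps$ we get
\begin{align}\label{eq:A}
\|A\|_{q;I}\le C\,\Xi+C\eps\big(\|Y\|_{\infty;I}+\|M\|_{p;I}+Q_I\big).
\end{align}
Moreover $\|M-M_u\|_{\infty;I}\le2\|Y\|_{\infty;I}+\|A\|_{q;I}$. For small $\eps$, depending on $m$, \eqref{eq:A} and \eqref{eq:bdg} hence give
\begin{align}\label{eq:M}
\E_u\big[\|M\|_{p;I}^m+Q_I^m\big]\le C_m\E_u\big[\Xi^m+\|Y\|^m_{\infty;I}\big].
\end{align}
(To absorb the terms with a factor $\eps$, first stop when $Q_{[u,\cdot]}$ reaches a level $l$, and then let $l\to\infty$.) In particular $M$ is a martingale on $I$, so that $|Y_r|\le\E_r[|Y_v|+\|A\|_{q;I}]$ for $r\in I$. Doob's inequality, \eqref{eq:A} and \eqref{eq:M} yield
\[
\E_u\big[\|Y\|^m_{\infty;I}\big]\le C_m\E_u\big[|Y_v|^m+\Xi^m+\eps^m\|Y\|^m_{\infty;I}\big].
\]
The last term is finite and can be absorbed. Backward induction over $i$ proves \eqref{eq:apriori}, and also
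\begin{align}\label{eq:aprioriA}
\E_\tau\big[\|A\|^m_{q;[\tau,T]}\big]\le C_m\E_\tau[\Xi^m].
\end{align}
In particular $|Y_t|^m\le C_m\E_t[\Xi^m]$. If $\Xi$ has all moments, Doob's inequality shows that an $L^m$-solution for one $m>1$ is an $L^m$-solution for all $m$.

\step{Step 2: Counting oscillations}
In Steps 2--4, $(Y,Z)$ and $(Y',Z')$ are $L^2$-solutions for data $(\xi,f,\eta)$ and $(\xi',f,\eta')$ such that $\Xi,\Xi'$ have all moments. We write $\Delta Y:=Y-Y'$, and so on. Let $\eps_*\in(0,1]$ be a constant to be fixed in Step 3. Given $s<T$, set $\sigma_0:=s$ and
\[
\sigma_{k+1}:=\inf\big\{r\ge\sigma_k:\|Y\|_{p;[\sigma_k,r]}+\|Y'\|_{p;[\sigma_k,r]}+\|\eta\|_{q;[\sigma_k,r]}\ge\eps_*\big\}\wedge T .
\]
Let $I_k:=[\sigma_k,\sigma_{k+1}]$ and $N:=\min\{k:\sigma_k=T\}$, which is finite. We claim that
\begin{align}\label{eq:N}
\|N\|_{L^m}\le C\,m\,\|\Xi+\Xi'\|_{L^{2m}}^2,\qquad m\ge2,
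\end{align}
with $C$ independent of $m$ and $s$.

The threshold $\eps_*$ is attained on $I_i$ for $i\le N-2$. Since $q\le2$, we have $\sum_{i\ge k}\|A\|^2_{q;I_i}\le\|A\|^2_{q;[\sigma_k,T]}$, and likewise for $A'$ and $\eta$. So on the event $\{N>k\}\in\F_{\sigma_k}$,
\[
N-k\le C\Big(1+\|A\|^2_{q;[\sigma_k,T]}+\|A'\|^2_{q;[\sigma_k,T]}+\sum_{i\ge k}\big(\|M\|^2_{p;I_i}+\|M'\|^2_{p;I_i}\big)\Big).
\]
Apply \eqref{eq:bdg} on each $I_i$, and then \eqref{eq:apriori} and \eqref{eq:aprioriA} with exponent $2$. With $G:=(\Xi+\Xi')^2$ we obtain $\E[(N-k)^+]\le C\,\E[G\one_{N>k}]$. For $N_l:=N\wedge l$ and real $x\ge0$ it follows, taking $k=\lfloor x\rfloor$, that
\[
\E[(N_l-x)^+]\le C\,\E[G\one_{N_l>x}].
\]
Integration against $m(m-1)x^{m-2}dx$ gives $\E[N_l^m]\le Cm\,\E[GN_l^{m-1}]$. H\"older's inequality and $l\to\infty$ prove \eqref{eq:N}.

\step{Step 3: Stability up to a given number of oscillations}
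Let $t\in(s,T]$, $L\in\mathbb N$, $\tau:=t\wedge\sigma_L$ and $\nu:=N\wedge L$. We show that for $m>1$ and $\delta\ge\|\eta-\eta'\|_{\bar q}$,
\begin{align}\label{eq:stab}
\big\|\,\|\Delta Y\|_{\infty;[s,\tau]}\big\|_{L^m}\le C_m\Big\|\exp\big(C\|\eta\|_{q;[s,t]}\,\nu^{1/q^*}\big)\Big(|\Delta Y_\tau|+\nu\delta\big(1+\|Y'\|_\infty\big)\Big)\Big\|_{L^m}.
\end{align}
We may assume $\delta>0$. Define
\[
\alpha^i_r:=\int_0^1Dg_i(Y'_r+u\Delta Y_r)\,du,\qquad B:=\sum_{i=1}^\ell\int_0^\cdot\alpha^i\,d\eta^i,\qquad K:=\int_0^\cdot g(Y')\,d(\eta-\eta').
\]
With $\Delta f_r:=f(r,Y_r,Z_r)-f(r,Y'_r,Z'_r)$ we then have
\[
d\Delta Y=-\Delta f\,dr-dB\,\Delta Y-dK+\Delta Z\,dW .
\]
The process $\alpha$ is bounded, and its $p/(\gamma-1)$-variation on $I_k$ is at most $C$. Hence $\|B\|_{q;I_k}\le Ch_k$, where $h_k:=\|\eta\|_{q;I_k}\le\eps_*$ and $C$ does not depend on $\eps_*$. We fix $\eps_*$ so small that Picard iteration, based on \eqref{eq:young}, gives an adapted matrix-valued solution of
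\[
d\Gamma=\Gamma\,dB\ \text{ on }I_k,\qquad\Gamma_{\sigma_k}=\mathrm{Id},\qquad\text{with}\quad\|\Gamma\|_{q;I_k}\le C_1h_k\le\tfrac12
\]
in operator norm. By \eqref{eq:young}, for $r\in I_k$,
\[
\Big|\int_{\sigma_k}^r\Gamma\,dK\Big|\le\kappa_r:=C\delta\big(1+\|Y'\|_{\infty;[0,r]}\big).
\]
On $I_k$ put $U:=\Gamma\Delta Y+\int_{\sigma_k}^\cdot\Gamma\,dK$ and $V:=\Gamma\Delta Z$. In the product rule \eqref{eq:ito} the Young integrals cancel, and
\[
dU=-\Gamma\Delta f\,dr+V\,dW .
\]
Write $\langle u\rangle:=(|u|^2+\delta^2)^{1/2}$ and
\[
\rho^k_r:=\langle U_r\rangle+(k+1)\kappa_r,\qquad r\in I_k .
\]
Since $|\Gamma^{-1}|\le2$, we have $|\Delta Y|\le2\rho^k$ and $|\Gamma\Delta f|\le C(\rho^k+|V|)$.

Fix $\lambda\in(1,m\wedge2)$. For $b\ge0$ and $v:=u/\langle u\rangle$, the Hessian of $u\mapsto(\langle u\rangle+b)^\lambda$ is
\[
\lambda(\langle u\rangle+b)^{\lambda-1}\frac{\mathrm{Id}-vv^T}{\langle u\rangle}+\lambda(\lambda-1)(\langle u\rangle+b)^{\lambda-2}vv^T\ \ge\ \lambda(\lambda-1)(\langle u\rangle+b)^{\lambda-2}\,\mathrm{Id}.
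\]
We apply It\^o's formula to $(\rho^k)^\lambda$. The $d\kappa$-term is nonnegative, and the coefficient of $dr$ is at least
\[
-C(\rho^k)^{\lambda-1}(\rho^k+|V|)+\tfrac12\lambda(\lambda-1)(\rho^k)^{\lambda-2}|V|^2\ \ge\ -C_\lambda(\rho^k)^\lambda .
\]
Thus $e^{C_\lambda r}(\rho^k_r)^\lambda$ is a local submartingale on $I_k$. At the endpoint $r=\sigma_{k+1}$,
\[
\rho^k_r\le(1+C_1h_k)\langle\Delta Y_r\rangle+(k+2)\kappa_r\le(1+C_1h_k)\rho_r^{k+1}.
\]
Let $w_k:=\prod_{i<k}(1+C_1h_i)$ and $k(r):=\max\{k\le N:\sigma_k\le r\}$. By the last inequality the adapted process
\[
X_r:=e^{C_\lambda r}\big(w_{k(r)}\,\rho_r^{k(r)}\big)^\lambda
\]
only jumps upwards, so it is a local submartingale. On $[s,\tau]$ we have $k(r)\le\nu\le L$, and $X$ is dominated by a multiple of $(1+\|Y\|_\infty+\|Y'\|_\infty)^\lambda$. Hence $X_{\cdot\wedge\tau}$ is a submartingale. Finally, H\"older's inequality gives
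\[
\log w_{k(\tau)}\le C_1\sum_{i<k(\tau)}h_i\le C_1\|\eta\|_{q;[s,t]}\,\nu^{1/q^*},
\]
and $\rho_\tau^{k(\tau)}\le\frac32|\Delta Y_\tau|+\delta+(\nu+2)\kappa_\tau$. Now \eqref{eq:stab} follows from Doob's inequality in $L^{m/\lambda}$.

\step{Step 4: Uniqueness and continuity}
Assume that both sets of data belong to the set in (iii), and let constants depend on the sequence $\mu$. Put $\delta:=\|\eta-\eta'\|_{\bar q}$. By \eqref{eq:interp}, $\delta\to0$ uniformly as $\|\eta-\eta'\|_\infty\to0$.

For $j\ge1$ and $m=2^j$ define
\[
L_j:=\lceil C_2\,m\,\mu_{2m}^2\rceil,\qquad\omega_j:=c\,m\,\mu_{2m}^{-2(q-1)},\qquad a_j:=e^{-m/4}.
\]
By \eqref{eq:N} and Markov's inequality we can choose $C_2$ such that $\P(N>L_j)\le e^{-m}$ for all $j$. The powers of $\mu_{2m}$ cancel in $\omega_j^{1/q}L_j^{1/q^*}$, which is therefore at most $Cc^{1/q}m$. So we can choose $c>0$ such that the exponential in \eqref{eq:stab}, with $L=L_j$, is at most $e^{m/16}$ whenever $\|\eta\|^q_{q;[s,t]}\le\omega_j$.

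Consider such an interval $[s,t]$. We have $\tau=t$ unless $N>L_j$, and $\|\Delta Y\|_\infty$ is bounded in $L^4$ by Step 1. Hence $\|\Delta Y\|_\infty\one_{\tau<t}$ has $L^2$-norm at most $Ca_j$, and \eqref{eq:stab} with exponent $2$ gives
\[
\big\|\,\|\Delta Y\|_{\infty;[s,t]}\big\|_{L^2}\le Ce^{m/16}\big(\|\Delta Y_t\|_{L^2}+a_j+L_j\delta\big).
\]
For large $j$ we have $3Ce^{m/16}a_j\le e^{-m/8}=a_{j-1}$. So if $j_0$ is large and $j\ge j_0$,
\begin{align}\label{eq:iteration}
\|\eta\|^q_{q;[s,t]}\le\omega_j,\quad\|\Delta Y_t\|_{L^2}\le a_j,\quad L_j\delta\le a_j\quad\Longrightarrow\quad\big\|\,\|\Delta Y\|_{\infty;[s,t]}\big\|_{L^2}\le a_{j-1}.
\end{align}
By Cauchy's condensation test, the assumption on $\mu$ says that $\sum_j\omega_j=\infty$. Choose $J$ with $\sum_{j=j_0}^J\omega_j>R^q$. Set $t_J:=T$ and $t_{j-1}:=\min\{s\ge0:\|\eta\|^q_{q;[s,t_j]}\le\omega_j\}$. Superadditivity forces $t_{j_0-1}=0$. If $\|\Delta\xi\|_{L^2}\le a_J$ and $L_J\delta\le a_J$, we can apply \eqref{eq:iteration} for $j=J,J-1,\dots,j_0$, and obtain
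\[
\big\|\,\|\Delta Y\|_\infty\big\|_{L^2}\le\sum_{j\ge j_0}a_{j-1}.
\]
The right side tends to $0$ as $j_0\to\infty$. This proves uniform continuity for $Y$.

For $Z$, choose $\vartheta\in(0,1)$ such that $\bar p:=p/(1-\vartheta)$ satisfies $1/\bar p+1/\bar q>1$. By \eqref{eq:ito}, \eqref{eq:young}, \eqref{eq:interp} and Step 1,
\begin{align*}
\E\int_0^T|\Delta Z_r|^2dr
&\le\E|\Delta\xi|^2+C\,\E\Big[\big(\|\Delta Y\|_\infty+\|\Delta Y\|_\infty^\vartheta\|\Delta Y\|_p^{1-\vartheta}\big)\|\Delta A\|_q\Big]\\
&\le C\,\big\|\,\|\Delta Y\|_\infty\big\|_{L^2}^\vartheta .
\end{align*}
This proves the continuity in (iii). Taking equal data and $\mu_m=\|\Xi\|_{L^m}$ gives the uniqueness in (ii).

Under the assumption of (iv) we have $\mu_{2m}^2=o(m^{q^*-1})$, so $\|N^{1/q^*}\|_{L^m}=o(m)$ by \eqref{eq:N}. Hence each exponential moment of $N^{1/q^*}$ is bounded, uniformly in the data. Take $[s,t]=[0,T]$ in \eqref{eq:stab}, let $L\to\infty$ and apply H\"older's inequality. This is the estimate in (iv).

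\step{Step 5: Existence and comparison under condition \eqref{eq:carleman}}
Let $\eta^k$ be piecewise linear interpolations of $\eta$ with mesh tending to $0$. They converge uniformly and are bounded in $q$-variation. For $\eta^k$, equation \eqref{eq:bsde} is a classical Lipschitz BSDE and has an $L^2$-solution $(Y^k,Z^k)$ by \cite{BDHPS}. By Step 4 these solutions converge in the norm $\|(\cdot,\cdot)\|$ to a pair $(Y,Z)$.

By Step 1 and Fatou's lemma, $\|Y^k\|_p$ and $\|Y\|_p$ are bounded in $L^2$. By \eqref{eq:interp}, $\|g(Y^k)-g(Y)\|_{\bar p}\to0$ in probability and $\|\eta^k-\eta\|_{\bar q}\to0$. So the Young integrals converge, by \eqref{eq:young}. The other terms converge as usual, and $(Y,Z)$ satisfies \eqref{eq:bsde}. The equation then shows that $Y$ has finite variation of every order greater than $2$.

Two properties of classical Lipschitz BSDEs (see \cite[Chapter 5]{PR}) pass to this limit. The first is the comparison theorem, which gives (v). The second is \emph{locality}: if two pairs $(\xi,f)$, $(\xi',f')$ satisfying \eqref{eq:carleman} agree on an event in $\F_\tau$, then $Y_\tau=Y'_\tau$ on that event.

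\step{Step 6: Existence for $\Xi\in L^m$}
Let $H_t:=\E_t[\Xi^m]$, a continuous martingale, and $\tau_k:=\inf\{t:H_t\ge H_0+k\}\wedge T$. Almost surely $\tau_k=T$ for large $k$. Let $\mathcal T_j$ be the set of stopping times $\sigma$ such that $\tau_j\le\sigma\le\tau_l$ for some $l\in\mathbb N$.

For such $\sigma$ consider the data $(\xi\one_{\sigma=T},f\one_{[0,\sigma]})$. Their size $\Xi^\sigma$ is $\F_\sigma$-measurable and at most $\Xi$. So $(\Xi^\sigma)^m\le H_\sigma$, which is bounded. Step 5 provides a solution $(Y^\sigma,Z^\sigma)$, and by Step 1
\begin{align}\label{eq:Ysigma}
|Y^\sigma_t|^m\le C_mH_t,\qquad\E\big[\|Y^\sigma\|^m_\infty\big]\le C_mH_0 .
\end{align}
For $\sigma\in\mathcal T_k$, the stopped pair $P^\sigma_k:=(Y^\sigma_{\cdot\wedge\tau_k},Z^\sigma\one_{[0,\tau_k]})$ solves the equation with data $(Y^\sigma_{\tau_k},f\one_{[0,\tau_k]},\eta_{\cdot\wedge\tau_k})$. By \eqref{eq:Ysigma} the size of these data is bounded by a constant independent of $\sigma$. Step 4 therefore gives $\eps_k>0$ such that, for $\sigma,\sigma'\in\mathcal T_k$,
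\begin{align}\label{eq:modulus}
\|Y^\sigma_{\tau_k}-Y^{\sigma'}_{\tau_k}\|_{L^2}\le\eps_k\quad\Longrightarrow\quad\|P^\sigma_k-P^{\sigma'}_k\|\le2^{-k}.
\end{align}

For fixed $k$ the sets $\mathcal D^j:=\{Y^\sigma_{\tau_k}:\sigma\in\mathcal T_j\}$, $j\ge k$, are nonempty, decreasing and uniformly bounded. If $\sigma,\sigma'\in\mathcal T_j$ and $E\in\F_{\tau_k}$, then $\sigma'':=\sigma\one_E+\sigma'\one_{E^c}\in\mathcal T_j$, and by locality
\[
Y^{\sigma''}_{\tau_k}=Y^\sigma_{\tau_k}\one_E+Y^{\sigma'}_{\tau_k}\one_{E^c}.
\]
So Lemma \ref{lem:decomp} applies with $\eps=\eps_k$. It gives an index $j_k\ge k$, and we may take $j_1<j_2<\cdots$.

Pick any $\sigma(1)\in\mathcal T_{j_1}$. Given $\sigma(k)\in\mathcal T_{j_k}$, the lemma provides $\sigma(k+1)\in\mathcal T_{j_{k+1}}$ with
\[
\big\|Y^{\sigma(k+1)}_{\tau_k}-Y^{\sigma(k)}_{\tau_k}\big\|_{L^2}\le\eps_k .
\]
By \eqref{eq:modulus}, $\|P_i^{\sigma(k+1)}-P_i^{\sigma(k)}\|\le2^{-k}$ for $k\ge i$. Hence $P_i^{\sigma(k)}$ converges for every $i$. The limits are consistent and define a pair $(Y,Z)$ on $[0,T]$. As in Step 5 it satisfies the equation on each $[0,\tau_i]$, and $Y_T=\xi$ on $\{\tau_i=T\}$. These events exhaust $\Omega$, so $(Y,Z)$ solves \eqref{eq:bsde}. By \eqref{eq:Ysigma} and Fatou's lemma it is an $L^m$-solution.
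\end{proof}

\section{Counterexamples}\label{sec:counter}

In this section $f=0$ and $d=\ell=1$.

\begin{theorem}\label{thm:nonunique}
Let $q\in(1,2)$ and $n=1$.
\begin{enumerate}[label=(\roman*)]
\item Let $\mu_m>0$ be nondecreasing with $\sum_m\mu_m^{-2(q-1)}<\infty$. There are a smooth periodic $g$, a path $\eta\in C^{0,\qvar}$ and a terminal value with $\|\xi\|_{L^m}\le\mu_m$ for all $m\in\mathbb N$, such that \eqref{eq:bsde} has a continuum of solutions, each of them an $L^m$-solution for all $m$.
\item There are a compactly supported $g$, which belongs to $C^\gamma$ for every $\gamma<3-2/q$, a path $\eta\in C^{0,\qvar}$ and a bounded $\xi$, such that \eqref{eq:bsde} has a continuum of bounded solutions.
\end{enumerate}
\end{theorem}

Together with Remark \ref{rem:exp}, part (i) shows that a moment $\E\exp(c|\xi|^\beta)<\infty$ guarantees uniqueness if and only if $\beta\ge2(q-1)$.

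We will use the following device. Suppose we are given an interval $[s,t]$ and a centered, finitely supported law that depends measurably on the past up to time $s$ and is uniformly bounded. We sample a variable $X$ with this conditional law from $W_t-W_s$. We say that a process \emph{makes the step} $X$ on $[s,t]$ if its increments there are those of the continuous martingale $\E_r[X]$.

Both parts of the theorem come from a random walk on the zeros of $g$. The walk is timed so that the sign of $g'$ at its position agrees with the direction in which $\eta$ moves.

\begin{lemma}\label{lem:walk}
Let $g:\R\to\R$ be Lipschitz. For $j\ge1$ let $c_j\in\R$, $a_j,\lambda_j>0$, let $r_j\ge2$ be even integers, and let $b_j\ge2|c_j|+|c_{j+1}|+4r_j\lambda_j$ be nondecreasing. Assume that $1\le\lambda_j/\lambda_{j+1}\le5$, that $g(\pm b_j)=0$, and that
\begin{gather}
g(c_j+i\lambda_j+y)=(-1)^ia_jy\qquad\text{for }i\in\mathbb Z,\ |i|\le2r_j,\ |y|\le\lambda_j/4,\label{eq:zeros}\\
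\sum_ja_j^{-q}r_j^{-2(q-1)}<\infty .\label{eq:cost}
\end{gather}
Then there are $\eta\in C^{0,\qvar}$, a random integer $J\ge1$ with $\P(J>j)\le2^{-j}$, and $\xi$ with $|\xi|\le b_J$, such that \eqref{eq:bsde} has a continuum of solutions with $\|Y\|_\infty\le b_J+\lambda_1$.
\end{lemma}

\begin{proof}
Let $0=T_1<T_2<\cdots$ increase to $T$. Divide the block $[T_j,T_{j+1}]$ into slots numbered $0,1,\dots,2r_j^2$. We define a continuous local martingale $S$, which starts alive at $c_1$ and is constant after its death. If it is alive at time $T_j$, then it is at $c_j$, and in block $j$ it moves as follows.
\begin{itemize}
\item In each odd slot it makes a fair step $\pm\lambda_j$. It dies if the step ends at $c_j\pm2r_j\lambda_j$.
\item If it enters the last slot alive, at $x$ say, it makes one more step. With probability $1/2$ it goes to $c_{j+1}$ and stays alive. Otherwise it goes to one of the points $\pm b_j$, with conditional mean $2x-c_{j+1}\in[-b_j,b_j]$, and dies.
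\item In the remaining slots it is constant.
\end{itemize}
Let $J$ be the block in which $S$ dies. By Kolmogorov's inequality, a simple random walk reaches $\pm2r_j$ within $r_j^2$ steps with probability at most $1/4$. Hence $p_j:=\P(J>j\,|\,J\ge j)\in[3/8,1/2]$. We have $\|S\|_\infty\le b_J$, and we set $\xi:=S_T$.

Let $\eta_0=\eta_T=0$. In slot $2k$ of block $j$, $0\le k<r_j^2$, let $\eta$ be linear with increment $(-1)^k\eps_j$, where
\[
\eps_j:=\frac1{a_jr_j^2}\log\frac{\lambda_j}{p_j\lambda_{j+1}}>0 .
\]
In all other slots $\eta$ is constant. Block $j$ thus contains $r_j^2/2$ bumps of height $\eps_j$, and by \eqref{eq:bumps}
\[
\|\eta\|^q_{q;[T_i,T]}\le2^{q-1}\sum_{j\ge i}r_j^2\eps_j^q\le C\sum_{j\ge i}a_j^{-q}r_j^{-2(q-1)} .
\]
By \eqref{eq:cost}, $\eta$ is a limit in $q$-variation of Lipschitz paths, so $\eta\in C^{0,\qvar}$.

On block $j$ define
\[
D_t:=\frac{\lambda_{j+1}}{12}\exp\Big(a_j\int_t^{T_{j+1}}|d\eta|\Big)\,\P(J>j\,|\,\F_t).
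\]
By the choice of $\eps_j$, the definitions on both sides of $T_j$ give $D_{T_j}=\frac{\lambda_j}{12}\one_{J\ge j}$. So $D$ is continuous. It vanishes after the death of $S$, and we put $D_T=0$. On block $j$ we have $0\le D\le\lambda_j/(12p_j)\le\lambda_j/4$, and $D+a_j\int D\,|d\eta|$ is a martingale.

For $u\in[-1,1]$ let $Y:=S+uD$. If $S$ is alive in slot $2k$ of block $j$, $k<r_j^2$, then $S=c_j+i\lambda_j$ with $i\equiv k$ modulo $2$. So \eqref{eq:zeros} gives
\[
g(Y)\,d\eta=u\,a_jD\,|d\eta| .
\]
This identity also holds after death, when $D=0$ and $g(S)=0$, and wherever $\eta$ is constant. Hence $Y+\int g(Y)d\eta$ is a martingale on each block and is constant after $T_{J+1}<T$. By martingale representation $Y$ solves \eqref{eq:bsde} with a suitable $Z$. We have $Y_T=\xi$ for every $u$, whereas $Y_0=c_1+u\lambda_1/12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonunique}]
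Fix $\chi\in C_c^\infty((-\frac12,\frac12))$ with $\chi(y)=y$ for $|y|\le\frac14$.

(i) Let $\beta:=2(q-1)$. We first regularize $\mu$ by setting
\[
\bar\mu_j^{-\beta}:=\frac2{j(j+1)}\sum_{i\le j}i\,\mu_i^{-\beta}.
\]
These are weighted averages of a nonincreasing sequence, so $\bar\mu$ is nondecreasing and $\bar\mu_j\le\mu_j$. Exchanging the order of summation gives $\sum_j\bar\mu_j^{-\beta}=2\sum_i\mu_i^{-\beta}<\infty$. Since $j(j+1)\bar\mu_j^{-\beta}$ is increasing, we also have
\[
\bar\mu_j\le\mu_m\big(1\vee(j/m)\big)^{2/\beta}\qquad\text{for all }j,m .
\]
Let $r_j$ be the smallest even integer with $r_j\ge\bar\mu_j$, so that $r_j\le C\bar\mu_j$. For $\lambda>0$ apply Lemma \ref{lem:walk} with
\[
g(y):=\lambda\sum_{i\in\mathbb Z}(-1)^i\chi(y/\lambda-i),\qquad c_j=0,\quad a_j=1,\quad\lambda_j=\lambda,\quad b_j=4r_j\lambda .
\]
As $J$ has geometric tails, $\|J^{2/\beta}\|_{L^m}\le Cm^{2/\beta}$. Therefore $\|b_J\|_{L^m}\le C\lambda\mu_m$, with $C$ independent of $m$ and $\lambda$. It remains to take $\lambda=1/C$.

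(ii) Take
\[
c_j=\frac1j,\qquad r_j=2^j,\qquad\lambda_j=\frac{2^{-j}}{10(j+1)^2},\qquad a_j=j\,2^{-2j(q-1)/q},\qquad b_j=4,
\]
and
\[
g(y):=\sum_{j\ge1}\sum_{|i|\le2r_j}(-1)^ia_j\lambda_j\,\chi\Big(\frac{y-c_j}{\lambda_j}-i\Big).
\]
The terms with index $j$ are supported within distance $\frac3{10}(j+1)^{-2}$ of $1/j$. So all supports are disjoint and lie in $[0,2]$, and \eqref{eq:zeros} holds. For $1<\gamma<3-2/q$, the $C^\gamma$-norm of such a term is at most $Ca_j\lambda_j^{1-\gamma}$, which tends to $0$. Hence $g\in C^\gamma$. The series \eqref{eq:cost} equals $\sum_jj^{-q}<\infty$, and Lemma \ref{lem:walk} applies.
\end{proof}

We turn to existence beyond the Young regime. Recall that a scalar path has a canonical geometric rough path lift, given by the powers of its increments, and that this lift is continuous in $q$-variation.

\begin{theorem}\label{thm:blowup}
Let $n=2$ and $g(y)=(2\sin y_2,-\sin y_1)$. There are a bounded $\xi$ and a continuous scalar path $\eta$, of finite $q$-variation for every $q>2$ and Lipschitz on $[t,T]$ for every $t>T/2$, with the following properties.
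\begin{enumerate}[label=(\roman*)]
\item No continuous adapted process $Y$ of class (D) on $[0,T]$ solves the classical BSDE \eqref{eq:bsde} on every interval $[t,T]$, $t>T/2$.
\item There are Lipschitz paths $\eta^k$, converging to $\eta$ in $q$-variation for every $q>2$, whose classical solutions satisfy $|Y_0^k|\to\infty$.
\end{enumerate}
\end{theorem}

By (ii) there is no solution in the sense of limits of classical solutions. By (i) there is no bounded solution, and no $L^m$-solution, for any intrinsic notion that reduces to the classical one where $\eta$ is Lipschitz.

\begin{proof}
We construct the solution forward in time. It starts arbitrarily far out, makes martingale steps tangent to circles around the origin, and is pushed inwards by the drift.

\step{Oscillation of $g$ along lines}
There are $c\in(0,1]$ and $L>0$ such that for every $y\in\R^2$ and every orthonormal pair $u,v$,
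\begin{align}\label{eq:line}
v\cdot g(y+su)>c\qquad\text{for some }s\in(0,L].
\end{align}
Indeed, $v\cdot g(y+su)=\pm\frac d{ds}H(y+su)$ with $H(y)=\cos y_1+2\cos y_2$. The function $s\mapsto H(y+su)$ is not monotone on $(0,\infty)$: if $u_2\ne0$ it takes values $\ge1$ and $\le-1$ at arbitrarily large $s$, and if $u_2=0$ it is a cosine plus a constant. So its derivative takes both signs. The triples $(y\bmod2\pi,u,v)$ form a compact set, so one $c$ and finitely many values of $s$ suffice. In particular $s$ can be chosen measurably.

\step{One step inwards}
Let $\phi_a$ be the flow of $-g$ at time $a\in\R$. Then $|\phi_a(y)-y|\le3|a|$ and $|\phi_a(y)-y+ag(y)|\le3a^2$. Put $K:=2(1+(L+1)^2)/c$, and choose an integer $k_0\ge4$ with $3K/\sqrt{k_0}\le c/2$. We claim that for $k>k_0$, $a=\pm K/\sqrt k$ and $|y|\le\sqrt k$ there is a centered random vector $X$, with at most two values and $|X|\le L$, such that
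\begin{align}\label{eq:inwards}
|\phi_a(y+X)|\le\sqrt{k-1}.
\end{align}
If $|y|\le\sqrt k-1$, take $X=0$. Otherwise let $v:=\operatorname{sign}(a)\,y/|y|$ and let $u\perp v$ be a unit vector. By \eqref{eq:line} there are $s_\pm\in(0,L]$ with $v\cdot g(y\pm s_\pm u)>c$. Let $X$ be centered with values $s_+u$ and $-s_-u$. Then $z:=\phi_a(y+X)-y$ satisfies $|z|\le L+1$. Since $X\perp y$ and $|y|\ge\sqrt k/2$,
\[
y\cdot z\le|y|\,(-c|a|+3a^2)\le-cK/4 .
\]
Thus $|y+z|^2\le k-cK/2+(L+1)^2=k-1$, as claimed.

\step{The data}
Let $t_k:=\frac T2(1+k_0/k)$ for $k\ge k_0$, so that $t_{k_0}=T$ and $t_k\downarrow T/2$. Set $\eta=0$ on $[0,T/2]$ and
\[
\eta_{t_k}:=\sum_{i>k}(-1)^i\frac K{\sqrt i}.
\]
On $[t_k,t_{k-1}]$ let $\eta$ be constant in the first half and linear in the second half, where its increment is $(-1)^kK/\sqrt k$. The values $\eta_{t_k}$ alternate in sign and $|\eta_{t_k}|\le K/\sqrt k$. Splitting $\eta$ at its zeros and using \eqref{eq:bumps}, we get $\|\eta\|^q_{q;[0,t_k]}\le C\sum_{i\ge k}i^{-q/2}$. So for $q>2$ the path $\eta$ has finite $q$-variation and is the limit of the Lipschitz paths $\eta^k:=\eta_{\cdot\vee t_k}$.

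Let $\zeta=(\zeta_1,0)$ be $\F_{T/2}$-measurable with $\P(\zeta_1>x)=1/x$ for $x\ge1$. Let $\kappa\ge k_0$ be the least integer with $\sqrt\kappa\ge\zeta_1+1$. On $[T/2,t_\kappa]$ put $Y_t:=\phi_{\eta_t}(\zeta)$. There $|Y_t-\zeta|\le1$, and so $|Y_t|\le\sqrt\kappa$.

For $k=\kappa,\kappa-1,\dots,k_0+1$ we continue $Y$ to $[t_k,t_{k-1}]$. In the first half it makes the step $X$ from \eqref{eq:inwards}, with $y=Y_{t_k}$ and $a=(-1)^kK/\sqrt k$. In the second half it follows $dY=-g(Y)d\eta$. Then $|Y_{t_k}|\le\sqrt k$ for all $k\ge k_0$. In particular $\xi:=Y_T$ is bounded, and $Y$ is a bounded solution of \eqref{eq:bsde} on every $[t_k,T]$.

\step{Conclusion}
Suppose $\tilde Y$ is of class (D) and solves the equation on $[t_k,T]$. The drift is bounded there, so $\tilde Y_t=\E_t[\xi+\int_t^Tg(\tilde Y_r)d\eta_r]$. Gronwall's lemma for $\E|\tilde Y_t-Y_t|$ gives $\tilde Y=Y$ on $[t_k,T]$. If this holds for all $k$ and $\tilde Y$ is continuous, then $\tilde Y_{T/2}=\zeta\notin L^1$, a contradiction. This proves (i).

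Since $\eta^k$ is constant on $[0,t_k]$, we have $Y_0^k=\E[Y_{t_k}]$. The first coordinate of $Y_{t_k}$ is at least $\zeta_1-1$ if $\zeta_1\le\sqrt k-1$, and at least $-\sqrt k$ otherwise. Its expectation is therefore at least
\[
\log(\sqrt k-1)-1-\frac{\sqrt k}{\sqrt k-1},
\]
which tends to infinity. This proves (ii).
\end{proof}

\section{Application to rough PDEs}\label{sec:pde}

Theorem \ref{thm:main} extends the Feynman--Kac formula of \cite{DZ}, for bounded diffusion coefficients, to terminal conditions of superlinear growth. Let $n=1$, and let $q,f,g$ be as in that theorem, with $f$ deterministic and continuous. Let $\sigma,b$ be bounded and Lipschitz, and let $X^{s,x}$ solve $dX=\sigma(X)dW+b(X)dt$ with $X_s=x$. Let $h$ be continuous with
\[
|h(x)|\le C(1+|x|)^{1/(q-1)} .
\]
For a smooth path $\eta^k$, let $Y^{k,s,x}$ solve \eqref{eq:bsde} with $\xi=h(X_T^{s,x})$. By \cite{Pardoux}, $u^k(s,x):=Y_s^{k,s,x}$ is a continuous viscosity solution of
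\[
\partial_tu+\tfrac12\operatorname{Tr}[\sigma\sigma^TD^2u]+b\cdot Du+f(t,u,\sigma^TDu)+g(u)\dot\eta^k_t=0,\qquad u(T,\cdot)=h .
\]

\begin{theorem}
Let $\eta^k\to\eta$ uniformly, with $\sup_k\|\eta^k\|_q<\infty$. Then \eqref{eq:bsde} with $\xi=h(X_T^{s,x})$ has a unique $L^2$-solution $(Y^{s,x},Z^{s,x})$, and $u^k$ converges locally uniformly to $u(s,x):=Y_s^{s,x}$.
\end{theorem}

\begin{proof}
Since $\sigma$ and $b$ are bounded, $\|X_T^{s,x}\|_{L^m}\le|x|+C\sqrt m$. Hence $\|h(X_T^{s,x})\|_{L^m}\le Cm^{1/(2(q-1))}$, uniformly for $(s,x)$ in a compact set. Apply Theorem \ref{thm:main} (ii) and (iii) with $\mu_m=Cm^{1/(2(q-1))}$.
\end{proof}

\section{Appendix - Young integration and decomposable sets}\label{sec:app}

For $p\ge1$ and a continuous path $X$ let $\|X\|^p_{p;I}:=\sup\sum_i|X_{t_{i+1}}-X_{t_i}|^p$, the supremum being over the partitions of $I$. The space $C^{\qvar}$ consists of the continuous paths with $\|X\|_q<\infty$. The closure of the smooth paths in it is $C^{0,\qvar}$, which for $q>1$ contains the Lipschitz paths.

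The following facts can be found in \cite[Chapter 5]{FV}. If $\|X\|_p<\infty$, then $(s,t)\mapsto\|X\|^p_{p;[s,t]}$ is continuous and superadditive. Piecewise linear interpolations of $X$ have $p$-variation at most $3\|X\|_p$. For $\bar p>p$,
\begin{align}\label{eq:interp}
\|X\|_{\bar p}\le(2\|X\|_\infty)^{1-p/\bar p}\,\|X\|_p^{p/\bar p}.
\end{align}
If at each time at most one of the paths $X^i$ is nonzero, then an increment of their sum involves at most two of them. Hence
\begin{align}\label{eq:bumps}
\Big\|\sum_iX^i\Big\|_p^p\le2^{p-1}\sum_i\|X^i\|_p^p .
\end{align}

\begin{theorem}[{Young \cite{Young}, see \cite[Chapter 6]{FV}}]
Let $X$ and $\eta$ be continuous, of finite $p$- and $q$-variation respectively, with $1/p+1/q>1$. Then $\int X\,d\eta$ exists as a limit of Riemann sums, and
\begin{align}\label{eq:young}
\Big\|\int X\,d\eta\Big\|_{q;I}\le C_{p,q}\big(\|X\|_{\infty;I}+\|X\|_{p;I}\big)\|\eta\|_{q;I}.
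\end{align}
\end{theorem}

\begin{theorem}[{Burkholder--Davis--Gundy and L\'epingle, see \cite[Theorem 14.12]{FV}}]
Let $M=\int Z\,dW$, $p>2$ and $m\ge1$, and let $u\le v$ be stopping times. Up to constants depending on $m$, $p$ and the dimensions,
\begin{align}\label{eq:bdg}
\E_u\big[\|M\|^m_{p;[u,v]}\big]\asymp\E_u\big[\|M-M_u\|^m_{\infty;[u,v]}\big]\asymp\E_u\Big[\Big(\int_u^v|Z_r|^2dr\Big)^{m/2}\Big].
\end{align}
\end{theorem}

The conditional form follows from the usual one, applied to $\one_E\one_{(u,v]}Z$ with $E\in\F_u$.

\begin{lemma}
Let $A$ and $\Gamma$ be continuous adapted processes of finite $q$-variation, $q<2$, and let $Y=Y_0-A+\int_0^\cdot Z\,dW$. Then
\begin{align}\label{eq:ito}
\begin{split}
d(\Gamma Y)&=d\Gamma\,Y-\Gamma\,dA+\Gamma Z\,dW,\\
d|Y|^2&=-2Y\cdot dA+2Y\cdot Z\,dW+|Z|^2dt .
\end{split}
\end{align}
\end{lemma}

\begin{proof}
Expand both products along partitions with vanishing mesh. The first order sums converge in probability to the Young and It\^o integrals. A sum of products of two increments tends to $0$ if one of them is an increment of $A$ or $\Gamma$, because the other path has finite $p$-variation for some $p$ with $1/p+1/q>1$. What remains is the quadratic variation of $\int Z\,dW$.
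\end{proof}

A set of $\mathcal G$-measurable random vectors is \emph{decomposable} if, together with $\zeta$ and $\zeta'$, it contains $\zeta\one_E+\zeta'\one_{E^c}$ for all $E\in\mathcal G$. The next lemma can be deduced from the description of closed decomposable sets as sets of selections, due to Hiai and Umegaki \cite{HU}. We give a direct proof.

\begin{lemma}\label{lem:decomp}
Let $\mathcal D^1\supset\mathcal D^2\supset\cdots$ be nonempty decomposable sets of random vectors with values in a fixed ball of $\R^n$, and let $\eps>0$. For all sufficiently large $j$, all $l\ge j$ and all $\zeta\in\mathcal D^j$, there is $\zeta'\in\mathcal D^l$ with $\|\zeta-\zeta'\|_{L^2}\le\eps$.
\end{lemma}

\begin{proof}
Partition the ball into Borel sets $Q_1,\dots,Q_L$ of diameter at most $\eps/2$, and let $\eps'>0$. The numbers $p_i^j:=\sup_{\zeta\in\mathcal D^j}\P(\zeta\in Q_i)$ are nonincreasing in $j$. So for large $j$ we have $p_i^l>p_i^j-\eps'$ for all $i$ and all $l\ge j$.

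Given $\zeta\in\mathcal D^j$ and $l\ge j$, choose $\zeta_i\in\mathcal D^l$ with $\P(\zeta_i\in Q_i)>p_i^j-\eps'$. The variable that equals $\zeta_i$ on $\{\zeta_i\in Q_i\}$ and $\zeta$ elsewhere belongs to $\mathcal D^j$. Hence $\P(\zeta\in Q_i,\ \zeta_i\notin Q_i)<\eps'$. Now $\zeta':=\sum_i\zeta_i\one_{\zeta\in Q_i}$ belongs to $\mathcal D^l$, and $\P(|\zeta-\zeta'|>\eps/2)\le L\eps'$. As the variables are bounded, the claim follows for small $\eps'$.
\end{proof}

\end{document}
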